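\documentclass[reqno,12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}


\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\def\H{{\mathbb H}}
\newcommand{\cg}{\mathrm{cg}}
\newcommand{\Cg}{\mathrm{Cg}}

\title{The genus needed to realise a graph by curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract} We show that the smallest genus in which the curve graph contains all graphs on $n$ vertices as induced subgraphs has order $n^2/\log n$.
\end{abstract}

\maketitle

\section{Introduction}

Every finite graph records the intersections of some system of curves, provided the surface has enough handles. Let $\Sigma_g$ be the closed orientable surface of genus $g\geq 2$. A \emph{curve system} on $\Sigma_g$ is a finite family of essential, pairwise non-isotopic simple closed curves. Its \emph{intersection graph} has a vertex for each curve, and an edge for each pair with non-zero geometric intersection number. For a finite simple graph $G$, we define
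$$\cg(G)=\min\{g \mid G \text{ is the intersection graph of a curve system on } \Sigma_g\},$$
and we let $\Cg(n)$ be the maximum of $\cg(G)$ over all graphs with $n$ vertices. Intersection graphs are the complements of the finite induced subgraphs of the curve graph, and they persist when handles are added. Thus $\Cg(n)$ is the smallest genus in which the curve graph contains all graphs on $n$ vertices as induced subgraphs.

Bering, Conant and Gaster asked which finite graphs occur in a given curve graph, and what obstructs this~\cite[Question~1]{BCG}. The known obstructions include the clique number, the chromatic number and the nested complexity length, see~\cite{BCG}, as well as subdivisions of graphs of large genus~\cite{BG}. Aougab, Biringer and Gaster showed that the question is decidable for each graph and each surface~\cite{ABG}. The growth of $\Cg(n)$ has remained undetermined. A system of $n$ disjoint curves forces $\Cg(n)\geq n/3$, while spending a few handles on each edge gives $\Cg(n)=O(n^2)$, compare~\cite{BG,S}. As far as we know, neither order of magnitude has been improved. Our main result closes this gap. All logarithms are to base~$2$.

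\begin{theorem}
\label{universal}
For all sufficiently large $n$,
$$\frac{1}{40000}\,\frac{n^2}{\log n} \leq \Cg(n) \leq \frac{1}{3}\,\frac{n^2}{\log n}.$$
\end{theorem}

The upper bound is achieved by curves that pairwise cross at most once, whereas the lower bound puts no restriction on intersection numbers. By a theorem of Koberda, large powers of the Dehn twists along a curve system generate the right-angled Artin group of its disjointness graph~\cite{K}. Hence $n^2/\log n$ is also the order of the genus needed to realise all right-angled Artin groups on $n$ generators, with powers of Dehn twists as standard generators.

The lower bound comes from random bipartite graphs, and its proof uses that the curves form two multicurves. For general systems, we prove the following bound of Zarankiewicz type.

\begin{theorem}
\label{zarankiewicz}
There is an absolute constant $C$ with the following property. If the intersection graph of a curve system on $\Sigma_g$ has no subgraph $K_{t,t}$, then it has at most $Ct^2g$ edges.
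\end{theorem}

The closest earlier result is that of Fox and Pach: a $K_{t,t}$-free intersection graph of $n$ arcs in the plane has $O_t(n)$ edges~\cite{FP}. In Theorem~\ref{zarankiewicz}, the genus takes the place of the number of curves. Its proof also shows that a typical graph is nearly as hard to realise as the worst one.

\begin{theorem}
\label{typical}
There is a constant $c>0$ such that the proportion of graphs $G$ on $\{1,\ldots,n\}$ with
$$\cg(G)\geq c\,\frac{n^2}{\log n\,\log\log n}$$
tends to $1$ as $n\to\infty$.
\end{theorem}

Sections~\ref{lower} and~\ref{upper} contain the lower and the upper bound of Theorem~\ref{universal}. The other two theorems are proved in Section~\ref{general}.

\section{Bounding the genus from below}
\label{lower}

We will show that a realisation in small genus gives a short description of a third of the edges, which a random graph does not admit. The description uses sequences of sets of the following kind. A sequence $S_1,\ldots,S_N$ of subsets of $\{1,\ldots,n\}$ is \emph{$M$-connected} if there is a graph on $\{1,\ldots,N\}$ with at most $M$ edges in which, for every $a$, the set $\{i \mid a\in S_i\}$ is empty or induces a connected subgraph.

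\begin{lemma}
\label{count}
The number of $M$-connected sequences $S_1,\ldots,S_N$ with all $|S_i|\leq K$ is at most
$$(N^2 4^K)^M\,(K+1)^N\,(NK+1)^n.$$
\end{lemma}

\begin{proof}
List each $S_i$ in increasing order. We record the sizes $|S_i|$ and the edges of the graph, padded with loops to exactly $M$ edges. For each edge $ij$, we record the positions that $S_i\cap S_j$ occupies in the two lists; these are two subsets of $\{1,\ldots,K\}$. Finally, for each $a$, we record one list and one position at which $a$ occurs, or the fact that it occurs nowhere.

The elements of $S_i\cap S_j$ appear in the same order in both lists. Hence the position of $a$ in $S_i$ tells us whether $a\in S_j$, and at which position. By connectedness, we recover all occurrences of~$a$.
\end{proof}

From now on, we give $\Sigma_g$ a hyperbolic metric and represent curves by geodesics. Two of them then meet exactly if they are adjacent in the intersection graph. The next lemma uses random sampling in the manner of Clarkson and Shor~\cite{CS}.

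\begin{lemma}
\label{rectangles}
Consider a curve system on $\Sigma_g$ whose intersection graph is bipartite, with parts $A,B$ and edge set $E\subset A\times B$. Suppose that this graph has no subgraph $K_{t,t}$, and that all vertices in $B$ have degree at least~$5t$. Then there are two $24g$-connected sequences $S_1,\ldots,S_{6g}\subset A$ and $T_1,\ldots,T_{6g}\subset B$ with
$$|S_i|\leq 10t,\qquad |T_i|\leq t,\qquad S_i\times T_i\subset E,\qquad \Big|\bigcup_i S_i\times T_i\Big|\geq \frac{|E|}{3}.$$
\end{lemma}

\begin{proof}
Select each curve of $A$ independently with probability $\frac{1}{2t}$, and cut $\Sigma_g$ along the selected curves. Those curves of $B$ that meet a selected curve fall into arcs. Call such an arc \emph{good} if it meets at least $t$ and at most $10t$ distinct unselected curves of~$A$.

For each $(a,b)\in E$, fix a point $x\in a\cap b$. Walk along $b$ from $x$ in each of the two directions, and list the distinct curves of $A$ in order of first appearance, starting with~$a$. The point $x$ lies in the interior of a good arc provided that
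\begin{enumerate}
\item none of the first $t$ curves of the first list is selected,
\item in each list, one of the first $5t$ curves is selected.
\end{enumerate}
This has probability at least $\frac12-2e^{-5/2}>\frac13$. We may therefore fix a selection for which it happens for at least a third of the edges.

The arcs are disjoint, and they are essential in the cut surface since they are geodesic. They thus fall into at most $6g-6$ isotopy classes. The arcs of one class lie in a rectangle, bounded by the two outermost arcs and by two segments of selected curves. The rectangle may degenerate to a single arc. Rectangles of different classes are disjoint, and the curves of $B$ meet a rectangle only in the arcs of its class.

An unselected curve of $A$ is disjoint from the selected ones, and two geodesics bound no bigon. So if such a curve meets a rectangle, it runs from one outermost arc to the other and crosses every arc of the class. In particular, if one arc of a class is good, then all are.

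Keep the rectangles of the good classes, shorten them slightly so that they avoid the selected curves, and thicken the degenerate ones. We obtain $N\leq 6g$ disjoint closed discs in $\Sigma_g$. Let $S_i\subset A$ and $T_i\subset B$ consist of the curves that meet the $i$-th disc, and let $S_i=T_i=\emptyset$ for $i>N$. We have just seen that $S_i\times T_i\subset E$, and that these products cover a third of~$E$. For $i\leq N$ we have $t\leq |S_i|\leq 10t$, hence $|T_i|<t$.

Finally, contract each disc to a point. The curves of $A$ are pairwise disjoint, so their subarcs between the discs form a graph with $N$ vertices embedded in $\Sigma_g$; a similar contraction is used in~\cite{BG}. After deleting loops and repeated edges, Euler's formula leaves at most $3N+6g\leq 24g$ edges. The discs met by any one curve induce a connected subgraph, so $(S_i)$ is $24g$-connected. The same argument with $B$ applies to $(T_i)$.
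\end{proof}

Now let $n$ be large, and set
$$m=\lfloor n/2\rfloor,\qquad t=\lceil 2\log m\rceil,\qquad g=\left\lfloor \frac{n^2}{40000\log n}\right\rfloor.$$
Let $G$ be a random bipartite graph with two parts of size $m$, each edge being present independently with probability~$\frac12$. The expected number of subgraphs $K_{t,t}$ is $\binom{m}{t}^2 2^{-t^2}\leq (t!)^{-2}$. Together with Chernoff's bound, this shows that with probability tending to~$1$, the graph $G$ has no $K_{t,t}$, has minimal degree at least $5t$, and has at least $\frac{3}{25}n^2$ edges.

Suppose that $G$ has these three properties and that $\cg(G)\leq g$. Then Lemma~\ref{rectangles} provides two $24g$-connected sequences, which we pad with empty sets to length $6g$, whose products cover at least $n^2/25$ pairs. All of these pairs are edges of~$G$. By Lemma~\ref{count}, the logarithm of the number of candidates for the two sequences is at most
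\begin{align*}
&24g\big(4\log(6g)+22t\big)+12g\log(10t+1)+n\log(60gt+1)\\
&\qquad\leq 1248\,g\log n+o(n^2)\leq \frac{n^2}{30},
\end{align*}
where we used $\log(6g)\leq 2\log n$ and $t\leq 2\log n$. For a fixed candidate, the probability that all covered pairs are edges of $G$ is at most $2^{-n^2/25}$. The probability that $\cg(G)\leq g$ is therefore at most
$$2^{n^2/30-n^2/25}+o(1)=o(1).$$
Adding an isolated vertex if $n$ is odd, we conclude that $\Cg(n)\geq g+1$. This is the first inequality of Theorem~\ref{universal}.

\section{Curve systems with prescribed intersections}
\label{upper}

The construction rests on the fact that a single square can carry all the crossings of a complete bipartite graph. We therefore begin by partitioning the edges into complete bipartite graphs $S\times T$ of small total weight $W=\sum(|S|+|T|)$. The following way of doing so goes back to Lupanov~\cite{L}, see also~\cite{CES}.

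Let $G$ be a graph with $n$ vertices, and set $k=\lfloor \log n-3\log\log n\rfloor$. Divide the vertices into $q=\lceil n/k\rceil$ blocks $V_1,\ldots,V_q$ of size at most~$k$. For every $i$ and every non-empty $S\subset V_i$, let $T$ consist of the vertices in later blocks whose set of neighbours in $V_i$ is exactly~$S$. Each edge between two different blocks lies in exactly one of the resulting products $S\times T$. Each edge inside a block is taken as a product on its own. We also attach to every vertex $v$ a new neighbour $v'$ of degree one, and take these $n$ edges as further products. The total weight satisfies
$$W\leq qk2^k+k\binom{q}{2}+qk^2+2n=\left(\frac12+o(1)\right)\frac{n^2}{\log n}.$$

For each product $S\times T$, take an oriented square with one horizontal arc for each vertex of $S$ and one vertical arc for each vertex of~$T$. For each vertex $v$, old or new, orient its arcs and order them cyclically. Join the end of each arc to the beginning of the next by a narrow band, attached compatibly with the orientations of the squares. The arcs of $v$ and the cores of these bands form a simple closed curve~$\gamma_v$.

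The resulting oriented surface retracts to a graph with $W$ edges, so the genera of its components add up to at most $W/2$. We cap off the boundary circles with discs and join the components by connected sums inside these discs. This gives a closed surface of genus at most
$$\frac W2\leq\left(\frac14+o(1)\right)\frac{n^2}{\log n},$$
to which we add handles if the genus is less than~$2$.

Curves of non-adjacent vertices are disjoint. Curves of adjacent vertices cross exactly once, and such a crossing cannot be removed, by parity. Moreover, $\gamma_{v'}$ crosses $\gamma_v$ once and misses all other curves. Hence the curves $\gamma_v$, for the vertices $v$ of $G$, are essential and pairwise non-isotopic. Their intersection graph is $G$, which proves the second inequality of Theorem~\ref{universal}.

\section{Curve systems without large bicliques}
\label{general}

Fix a system of geodesics on $\Sigma_g$ whose intersection graph has no subgraph $K_{t,t}$. We will construct a triangulation with $O(g)$ triangles, each of which involves only $O(t)$ of the curves. All implied constants in this section are absolute.

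A \emph{line} is a lift of one of the curves to the universal cover $\H^2$, and its \emph{label} is that curve. Lines with the same label are disjoint. Since $K_{2t}$ contains $K_{t,t}$, fewer than $2t$ lines pass through any point. Let $V$ be the set of points of $\H^2$ on no line. For $x,y\in V$, let $\rho(x,y)$ be the number of distinct labels among the lines separating $x$ from~$y$. Let $X$ be the graph with vertex set $V$ in which distinct points $x,y$ are adjacent if $\rho(x,y)\leq 5t$. The deck group acts on~$X$. Walks in $X$ are allowed to have stationary steps.

\begin{lemma}
\label{filling}
There is an absolute constant $L\geq 2$ with the following property. Every closed walk in $X$ with $b\geq 1$ steps is the boundary of a disc divided into at most $b$ polygons, each with at most $2L$ sides, whose vertices are mapped to $X$ so that every side becomes a step.
\end{lemma}

\begin{proof}
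We first show that $X$ is hyperbolic, using a criterion of Bowditch~\cite[Proposition~3.1]{B}. Suppose that any two vertices $x,y$ of a graph lie in a chosen connected subgraph $P(x,y)$. Suppose further that $P(x,y)$ has diameter at most $h$ whenever $d(x,y)\leq 1$, and that $P(x,y)$ always lies in the $h$-neighbourhood of $P(x,z)\cup P(z,y)$. Then the graph is $\delta$-hyperbolic, with $\delta$ depending only on~$h$.

Let $P(x,y)$ be the subgraph induced by $[x,y]\cap V$, where $[x,y]$ is the geodesic segment in~$\H^2$. It is connected, since fewer than $2t$ lines pass through each point, and it is complete if $x$ and $y$ are adjacent. To apply the criterion with $h=2$, we fix $x,y,z\in V$ and $p\in[x,y]\cap V$, and look for a point $q\in V$ on $[x,z]\cup[z,y]$ with $\rho(p,q)\leq 5t$.

Say that a line has type $ab|cd$ if it separates $\{a,b\}$ from $\{c,d\}$. A line of type $ab|cd$ crosses every line of type $ac|bd$, because the four points lie in four different complementary regions of the two lines. Hence one of these two types has fewer than $t$ labels. We apply this to $xz|py$ and $yz|px$. Exchanging $x$ and $y$ if necessary, we may assume that $xz|py$ has fewer than $t$ labels.

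For $q\in[x,z]\cap V$, let $\alpha(q)$ and $\beta(q)$ be the numbers of labels of the types $xq|pz$ and $xp|qz$. Consider a line separating $p$ from~$q$. If $x$ is on the side of $q$, then $y$ is on the side of $p$, and the line has type $xz|py$ or $xq|pz$. If $x$ is on the side of $p$, the line has type $xp|qz$. Therefore
$$\rho(p,q)<t+\alpha(q)+\beta(q),\qquad \min\{\alpha(q),\beta(q)\}<t,$$
and $\beta(x)=\alpha(z)=0$. If $\beta(z)<t$, we take $q=z$. Otherwise, we move $q$ from $x$ towards $z$ and stop as soon as $\beta(q)\geq t$. Since $\beta$ jumps by less than $2t$, we then have $\beta(q)<3t$ and $\alpha(q)<t$. In both cases $\rho(p,q)<5t$. So $X$ is $\delta$-hyperbolic for an absolute constant~$\delta$.

In a $\delta$-hyperbolic space, no non-constant closed path is a $\lambda$-local geodesic with $\lambda>8\delta$, see~\cite[III.H.1.15]{BH}. Consequently, there is an absolute constant $L$ such that every closed walk with more than $2L$ steps has a subwalk with $j\leq L$ steps whose ends are joined by a walk with $j'$ steps, where $1\leq j'<j$. Drawing this shortcut inside the disc cuts off a polygon with at most $2L$ sides and leaves a shorter boundary. The lemma follows by induction on~$b$.
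\end{proof}

In the next statement, the triangulation need not be simplicial.

\begin{lemma}
\label{triangulation}
There are a triangulation of $\Sigma_g$ with $O(g)$ triangles and an equivariant map $\varphi$ from the vertices of its lift to $V$, such that for each lifted triangle, the lines that separate the images of two of its vertices have $O(t)$ labels.
\end{lemma}

\begin{proof}
We use two separator theorems. A graph with $N$ vertices embedded in $\Sigma_g$ becomes planar after deleting $O(\sqrt{gN})$ vertices~\cite{DV}. A planar graph with $N$ vertices falls into components with at most $r$ vertices after deleting $O(N/\sqrt r)$ vertices~\cite{LT}. Let $c_0$ bound both implied constants, and fix an integer $r\geq 1$ with
$$(2L+1)\,c_0/\sqrt r\leq \tfrac12.$$

A \emph{decomposition} is a finite graph $D$ embedded in $\Sigma_g$, together with an equivariant map $\varphi$ from the vertices of its lift to $V$, such that
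\begin{enumerate}
\item the two ends of each lifted edge are mapped to equal or adjacent vertices of $X$,
\item each face of $D$ is an open disc with at most $2L$ sides, or an essential open annulus whose two boundary walks have at most $2Lr$ sides each.
\end{enumerate}
A sufficiently fine geodesic triangulation with vertices off the curves is a decomposition. We choose a decomposition with the least number of faces. No two of its annuli are isotopic, for otherwise we could erase the part of $D$ between them. So there are at most $3g$ annuli. Let $N$ be the number of disc faces. We claim that $N=O(g)$.

Apply the separator theorems to the dual graph of the disc faces. After removing a set $Z$ of at most $c_0(\sqrt{gN}+N/\sqrt r)$ faces, each component $P$ has at most $r$ faces. Glue the faces of $P$ along their common edges. This gives a compact surface whose interior $U(P)$ is an open subset of $\Sigma_g$, and these subsets are pairwise disjoint. Let $b(P)$ be the number of its boundary sides. Each of them faces a member of $Z$ or an annulus, so
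$$\sum_P b(P)\leq 2L|Z|+12Lrg.$$

Push the boundary circles slightly into $U(P)$. If one of them bounds a disc in $\Sigma_g$ that contains the shrunken surface, take this disc. Otherwise, add to the shrunken surface the discs bounded by its inessential boundary circles. Restoring the collars, we get an open subsurface $U'(P)\supset U(P)$ that is a union of cells of the decomposition. Its fundamental group injects into that of $\Sigma_g$, and its boundary walks are among those of $U(P)$. There are three cases.
\begin{enumerate}
\item If $U'(P)$ is a disc, we may erase its interior and refill it with at most $b(P)$ faces, by Lemma~\ref{filling} applied to a lift of its boundary. Minimality gives $|P|\leq b(P)$.
\item If $U'(P)$ is an annulus, we may turn it into a single face, since $b(P)\leq 2Lr$. Minimality gives $|P|=1\leq b(P)$.
\item Otherwise, $U'(P)$ has negative Euler characteristic, and $U(P)$ is contained in no disc. The subsurfaces $U'(P)$ of this kind are therefore pairwise disjoint, so there are at most $2g-2$ of them.
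\end{enumerate}
Summing up, we find
\begin{align*}
N&\leq |Z|+2gr+\sum_P b(P)\\
&\leq \frac N2+(2L+1)c_0\sqrt{gN}+(2+12L)rg,
\end{align*}
which implies $N=O(g)$.

Next, consider a lifted face and a line separating the images of two of its vertices. If the face is a disc, the line separates the images of the ends of a side, which leaves at most $10Lt$ labels. If the face is a strip covering an annulus, the same reasoning accounts for at most $20Lrt$ labels, unless the line has the images of the two boundary walks entirely on opposite sides. These two walks are invariant under a deck transformation, and both accumulate at its two fixed points. The exceptional line is thus the axis, and adds at most one label.

It remains to cut each annulus along a new edge and to cone off every face from a new vertex. We extend $\varphi$ equivariantly, sending each new vertex to the image of a vertex of its face. This yields $O(g)$ triangles, with at most $20Lrt+1$ labels each.
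\end{proof}

We now replace the lines by paths adapted to this triangulation, namely by tracks in the sense of Dunwoody~\cite{D}. Given a line $\ell$, colour each lifted vertex $v$ by the side of $\ell$ that contains $\varphi(v)$. In each triangle with both colours, join the midpoints of the two bicoloured sides, using a fixed arc for each corner. These arcs form a $1$-manifold, invariant under the stabiliser of~$\ell$. It stays at bounded distance from $\ell$, since $\varphi$ moves vertices by a bounded amount. Its image in the annulus $\H^2/\mathrm{Stab}(\ell)$ is compact and separates the two ends, so it contains an essential circle. We choose such circles equivariantly, and call the preimage of the chosen circle the \emph{track} of~$\ell$. It has the same endpoints at infinity as~$\ell$.

For a triangle $\Delta$ of $\Sigma_g$, let $S_\Delta$ be the set of labels of the lines whose tracks pass through a lift of~$\Delta$. We make three observations.
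\begin{enumerate}
\item[(a)] We have $|S_\Delta|\leq K$, where $K=O(t)$, by Lemma~\ref{triangulation}.
\item[(b)] For each curve $a$, the triangles with $a\in S_\Delta$ induce a connected subgraph of the dual graph, since they are visited by one closed path.
\item[(c)] If two lines cross, then their tracks cut off different corners of some triangle. Indeed, the tracks meet because their endpoints are linked, and if they cut off the same corner of every common triangle, they would coincide.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{zarankiewicz}]
By (c), any two intersecting curves belong to a common set $S_\Delta$. By (a), there are $O(gK^2)=O(t^2g)$ such pairs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{typical}]
Label the curves by $1,\ldots,n$. We show that the sets $S_\Delta$ and a little more information determine the intersection graph.

Fix a lift of a triangle $\Delta$, with vertices mapped to $x,y,z$, and a pair of its corners, say those of $x$ and~$y$. Let $\ell$ and $\ell'$ be lines whose tracks cut off the first and the second of these corners. Then $\ell$ separates $x$ from $y,z$, and $\ell'$ separates $y$ from $x,z$. The geodesic through $x$ and $y$ divides the circle at infinity into two arcs, which we orient from the end beyond $x$ to the end beyond~$y$. Both lines have one endpoint on each arc, and the four endpoints are distinct. The endpoint of $\ell'$ cannot come first on both arcs. Otherwise, the side of $\ell'$ containing $x$ and $z$ would lie in the side of $\ell$ containing $x$. Hence $\ell$ and $\ell'$ cross if and only if the endpoint of $\ell'$ comes first on at least one arc.

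On each arc and for each label in $S_\Delta$, mark the last endpoint of a line $\ell$ and the first endpoint of a line $\ell'$ with this label, if there are any. Record the ranks of these at most $2K$ points along the arc. There are at most $(2K+1)^{2K}$ possibilities. The records for the two arcs tell us which pairs of labels belong to crossing lines $\ell,\ell'$. By (c), the sets $S_\Delta$ and the six records of each triangle determine all edges.

Now let $t=\lceil 2\log n\rceil$ and $2\leq g\leq n^2$. By (a), (b) and Lemma~\ref{count}, the number of $K_{t,t}$-free graphs $G$ on $\{1,\ldots,n\}$ with $\cg(G)\leq g$ has logarithm
$$O\big(g\log g+gK\log K+n\log(gK)\big)=O\big(g\log n\log\log n+n\log n\big).$$
For $g=\lfloor cn^2/(\log n\log\log n)\rfloor$, with $c$ small and $n$ large, this is at most $n^2/4$. On the other hand, almost all of the $2^{n(n-1)/2}$ graphs are $K_{t,t}$-free, since the expected number of copies is at most $(t!)^{-2}$.
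\end{proof}

\begin{remark}
The order $t^2g$ in Theorem~\ref{zarankiewicz} cannot be improved in general. The incidence graph of a projective plane of order $p$ has $O(p^2)$ vertices, about $p^3$ edges and no $K_{2,2}$. With one square for each edge, Section~\ref{upper} realises it in genus $O(p^3)$. For $2\leq t\leq p$, replace each curve by $t-1$ parallel copies, and make these non-isotopic by attaching a handle across each copy. The genus is still $O(p^3)$. The new graph has no $K_{t,t}$, and at least $(t-1)^2p^3$ edges.
\end{remark}

Theorems~\ref{universal} and~\ref{typical} determine the genus of a typical graph only up to a factor $\log\log n$. For bipartite graphs, Section~\ref{lower} shows that this factor is unnecessary.

\begin{question}
Is $\cg(G)$ of order $n^2/\log n$ for almost all graphs $G$ on $n$ vertices?
\end{question}

\begin{thebibliography}{99}

\bibitem{ABG}
T.~Aougab, I.~Biringer, J.~Gaster: \emph{Determining the finite subgraphs of curve graphs}, Groups Geom. Dyn.~13 (2019), no.~1, 31--45.

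\bibitem{BCG}
E.~A.~Bering~IV, G.~Conant, J.~Gaster: \emph{On the complexity of finite subgraphs of the curve graph}, Osaka J. Math.~55 (2018), no.~4, 795--808.

\bibitem{BG}
E.~A.~Bering~IV, J.~Gaster: \emph{The random graph embeds in the curve graph of any infinite genus surface}, arXiv:1405.6423.

\bibitem{B}
B.~H.~Bowditch: \emph{Uniform hyperbolicity of the curve graphs}, Pacific J. Math.~269 (2014), no.~2, 269--280.

\bibitem{BH}
M.~R.~Bridson, A.~Haefliger: \emph{Metric spaces of non-positive curvature}, Grundlehren Math. Wiss.~319, Springer, 1999.

\bibitem{CES}
F.~R.~K.~Chung, P.~Erd\H{o}s, J.~Spencer: \emph{On the decomposition of graphs into complete bipartite subgraphs}, Studies in pure mathematics, Birkh\"auser, 1983, 95--101.

\bibitem{CS}
K.~L.~Clarkson, P.~W.~Shor: \emph{Applications of random sampling in computational geometry, II}, Discrete Comput. Geom.~4 (1989), 387--421.

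\bibitem{DV}
H.~N.~Djidjev, S.~M.~Venkatesan: \emph{Planarization of graphs embedded on surfaces}, Graph-theoretic concepts in computer science, Lecture Notes in Comput. Sci.~1017, Springer, 1995, 62--72.

\bibitem{D}
M.~J.~Dunwoody: \emph{The accessibility of finitely presented groups}, Invent. Math.~81 (1985), 449--457.

\bibitem{FP}
J.~Fox, J.~Pach: \emph{A separator theorem for string graphs and its applications}, Combin. Probab. Comput.~19 (2010), no.~3, 371--390.

\bibitem{K}
T.~Koberda: \emph{Right-angled Artin groups and a generalized isomorphism problem for finitely generated subgroups of mapping class groups}, Geom. Funct. Anal.~22 (2012), no.~6, 1541--1590.

\bibitem{LT}
R.~J.~Lipton, R.~E.~Tarjan: \emph{Applications of a planar separator theorem}, SIAM J. Comput.~9 (1980), no.~3, 615--627.

\bibitem{L}
O.~B.~Lupanov: \emph{On rectifier and switching-and-rectifier schemes}, Dokl. Akad. Nauk SSSR~111 (1956), 1171--1174.

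\bibitem{S}
R.~Shapiro: \emph{Hyperbolicity, topology, and combinatorics of fine curve graphs and variants}, arXiv:2501.18705.

\end{thebibliography}
\end{document}
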